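\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}

\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tg}{\mathcal{T}_g}
\newcommand{\Mg}{\mathcal{M}_g}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\arcsinh}{arcsinh}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Sharp bounds for determining surfaces by short curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be a closed hyperbolic surface of genus $g$ with injectivity radius at least $s$. D\'oria and Paiva parametrized the Teichm\"uller space by the lengths of at most $15g-15$ curves of length at most $20\log g+O_s(1)$ on $S$. We show that $6g-5$ curves of length at most $4\log g+O_s(\log\log 4g)$ suffice. Both the number of curves and the coefficient $4$ are optimal. With at most $13g-13$ curves we obtain the bound $4\log(g/s)+O(1)$, which is sharp up to a universal additive constant for all $g\geq2$ and $s\leq 1/2$. As an application, distinct coverings of genus $g$ of a fixed arithmetic surface are at Teichm\"uller distance at least $A/(g^2\log g)$, where the earlier bound was $A/g^{240}$.
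\end{abstract}

\maketitle

\section{Introduction}

All our surfaces are oriented. We write a closed hyperbolic surface of genus $g\geq 2$ as $S=G\backslash\Hyp$ with $G<\PSL(2,\R)$, and we denote the Teichm\"uller and moduli spaces by $\Tg$ and $\Mg$. Each essential closed curve $\gamma$ has a length function $L_\gamma$ on $\Tg$. Curves $\gamma_1,\ldots,\gamma_n$, not necessarily simple, \emph{parametrize} $\Tg$ if the map $(L_{\gamma_1},\ldots,L_{\gamma_n})\colon\Tg\to\R^n$ is injective.

The least possible number of curves is $6g-5$. Such families were found by Schmutz \cite{Sch93} and Okumura \cite{Oku96}, and smaller ones are excluded by an argument of Wolpert (see the introduction of \cite{Luo98}). These constructions are topological, and do not aim at curves which are short on a given surface $S$. Building on the curve and chain systems of Parlier \cite{Par18}, D\'oria and Paiva \cite[Theorem 1.1]{DP24} proved that if $S$ has injectivity radius at least $s$, then $\Tg$ is parametrized by at most $15g-15$ curves whose lengths on $S$ are at most
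\[
20\log(4g)+8\arcsinh\left(\frac{1}{\sinh(s/2)}\right).
\]
Their theorem was recently used by Q.~Luo in his work on the effective Ehrenpreis conjecture \cite{Luo26}. We know of no later improvement of it.

Our main result, proved in Section \ref{minimal}, brings both the number of curves and the coefficient of $\log g$ down to their optimal values.

\begin{theorem}\label{main}
There is a universal constant $C$ with the following property. Let $0<s\leq\frac12$ and let $S\in\Tg$ have injectivity radius at least $s$. Then there are closed curves $\gamma_1,\ldots,\gamma_{6g-5}$ such that:
\begin{enumerate}
\item $L_{\gamma_i}(S)\leq 4\log g+C\log\log(4g)+C\log(1/s)$ for all $i$;
\item $\gamma_1,\ldots,\gamma_{6g-5}$ parametrize $\Tg$.
\end{enumerate}
\end{theorem}

With more curves, we can determine the optimal length up to an additive constant. The next two theorems are proved in Section \ref{optimal}.

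\begin{theorem}\label{sharp}
For each $0<\varepsilon\leq1$ there is a constant $C_\varepsilon$ with the following property. Let $0<s\leq\frac12$, let $S\in\Tg$ have injectivity radius at least $s$, and let $\kappa$ be the number of its simple closed geodesics shorter than $\varepsilon$. Then $\Tg$ is parametrized by at most $(6+\varepsilon)(g-1)+\max\{3,2\kappa\}$ curves whose lengths on $S$ are at most
\[4\log(g/s)+C_\varepsilon.\]
\end{theorem}

Since $\kappa\leq 3g-3$, the choice $\varepsilon=1$ gives at most $13g-13$ curves and a universal additive constant. Any choice $\varepsilon\leq 2s$ gives $\kappa=0$.

\begin{theorem}\label{lower}
For every $g\geq2$ and $0<s\leq\frac12$ there is $S\in\Tg$ with injectivity radius $s$ such that every family which parametrizes $\Tg$ contains a curve of length at least $4\log(g/s)$ on $S$.
\end{theorem}

We have not computed $C$ and $C_\varepsilon$. For fixed $s$ one gap remains between these statements, and we have not been able to close it.

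\begin{question}
Does Theorem \ref{main} hold with the bound $4\log g+O_s(1)$?
\end{question}

D\'oria and Paiva combined their theorem with the spacing of arithmetic traces \cite{LS94} to show that distinct coverings of genus $g$ of an arithmetic surface are at Teichm\"uller distance $d_T\geq A/g^{240}$. In Section \ref{applications} we follow their strategy. The special form of our curves gives an exponent which is half of what their lengths alone would give.

\begin{theorem}\label{distance}
For each $d\geq 1$ there is $A>0$ such that any two distinct arithmetic surfaces $S,S'\in\Mg$ with the same invariant trace field, of degree $d$, satisfy
\[d_T(S,S')\geq\frac{A}{g^2\log g}.\]
In particular this holds for the coverings of a fixed arithmetic surface.
\end{theorem}

Here is the idea of Theorem \ref{main}. As in \cite{Par18} and \cite{DP24}, we use a Voronoi decomposition around disjoint loops, and we recover the relative position of two neighbouring loops from the length of their product. To reach the coefficient $4$ we need loops of length about $2\log g$ near every point, and we make them disjoint by a probabilistic selection. To reach $6g-5$ we show that one product can be omitted for each vertex of the dual triangulation. The resulting cost of three curves per unit of Euler characteristic is the same as in \cite{Sch93,Luo98}. The last unit costs four.

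\section{Preliminaries}

\subsection{Displacement estimates}

Our reference for hyperbolic geometry and the Collar Lemma is \cite{Bus}. For $a\in G$ and $p\in\Hyp$, let $|a|_p=d(p,ap)$ and let $\ell(a)$ be the translation length of $a$. We constantly use
\[\ell(ab)\leq|a|_p+|b|_p,\qquad |a|_q\leq|a|_p+2d(p,q).\]
If $p$ is at distance $t$ from the axis of $a$, then
\begin{equation}\label{displacement}
\sinh(|a|_p/2)=\sinh(\ell(a)/2)\cosh t.
\end{equation}
If $y,z$ are at distances $r,r'$ from $o$ and subtend an angle $\theta$ at $o$, then
\begin{equation}\label{cosine}
\cosh d(y,z)=\cosh(r-r')+2\sinh r\sinh r'\sin^2(\theta/2).
\end{equation}
We need two more standard facts. The $w$-neighbourhood of a geodesic, or of a geodesic segment, at distance at least $t$ from $o$ subtends an angle $O(e^{w-t})$ at $o$. A geodesic segment at distance at least $1$ from a geodesic projects orthogonally onto an interval of length $O(1)$.

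If $S$ is cut along disjoint simple closed geodesics, we call the resulting compact surfaces \emph{blocks}. A lift $\wt Y$ of a block $Y$ is a convex subset of $\Hyp$, and we identify its stabilizer with $\pi_1(Y)$.

\begin{lemma}\label{anchor}
Let $Y$ be a block whose boundary components have lengths in $[2s,\lambda]$, and let $p$ lie on a boundary line $\beta$ of $\wt Y$. Then some $u\in\pi_1(Y)$ has axis disjoint from $\beta$ and satisfies
\[|u|_p\leq 2\arcsinh\left(\frac{\area(Y)}{2s}\right)+2\lambda.\]
\end{lemma}
\begin{proof}
Let $w$ be the largest width of an embedded open half-collar of the image of $\beta$, so that $2s\sinh w\leq\area(Y)$. There is a point at distance $w$ from $\beta$, with foot $q\in\beta$, which lies either on another boundary line or at distance $w$ from another $\pi_1(Y)$-translate of $\beta$. In the first case let $u$ generate the stabilizer of that line. In the second let $u$ carry $\beta$ to that translate. In both cases we can arrange $|u|_q\leq 2w+\lambda$. Conjugating by the stabilizer of $\beta$, we may assume $d(p,q)\leq\lambda/2$.
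\end{proof}

\subsection{Rigid sets}

Let $X,X'\in\Tg$, with holonomies $\rho,\rho'$ defined on $G$. We lift them to $\SL(2,\R)$ continuously along a path from $X$ to $X'$. No trace vanishes along the path, so $L_a(X)=L_a(X')$ if and only if $\tr\rho(a)=\tr\rho'(a)$.

To \emph{measure} an element of $G$ means to add it to our family of curves. The family will depend only on $S$. We assume that every measured element has the same length on $X$ and $X'$, and we must prove that $X=X'$.

A set $U\subset G$ is \emph{rigid} if there is $h\in\PSL(2,\R)$ with $\rho'(u)=h\rho(u)h^{-1}$ for all $u\in U$. Three elements with distinct axes form a \emph{good triple} unless the axes cross pairwise, or they are pairwise disjoint and one separates the other two. A good triple with pairwise disjoint axes is \emph{facing}. These notions depend only on the cyclic order of the fixed points, so they are the same throughout $\Tg$.

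The next lemma is a convenient form of the classical trace calculus of Fricke and Klein (compare \cite[\S1]{Luo98}). We often use it without reference.

\begin{lemma}\label{rules}
\begin{enumerate}
\item Conjugates of a rigid set, and the group it generates, are rigid.
\item If two rigid sets share two non-commuting elements, their union is rigid.
\item If a rigid set $U$ contains non-commuting $u,v$ and also $aua^{-1},ava^{-1}$, then $U\cup\{a\}$ is rigid.
\item If $a,b$ do not commute and each of $a,b,ab$ has the same length on $X$ and $X'$, then $\{a,b\}$ is rigid.
\item A good triple whose three pairs are rigid is rigid.
\item Suppose $S$ is cut into blocks along at least one curve. If the union of the stabilizers of any two adjacent lifts is rigid, then $X=X'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is clear. Parts (2) and (3) hold because two non-commuting elements have trivial centralizer in $\PSL(2,\R)$. In (6), the union of all the stabilizers is rigid by (2), so $G$ is rigid by (3).

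Give the traceless matrices the Lorentzian form $\tr(xy)$. The traceless part of a hyperbolic matrix is a normal vector to its axis, and the traces of $a,b,ab$ determine the Gram matrix of the two vectors. In (4) the vectors span a non-degenerate plane, since the axes have no common endpoint. So an isometry of determinant $1$ carries the vectors of $\rho$ to those of $\rho'$.

Three geodesics with dependent normals have a common point, a common endpoint or a common perpendicular. Hence in (5) the three vectors form a basis at every point of $\Tg$, and its orientation is constant. Again an isometry of determinant $1$ carries one system to the other.

In both cases this isometry is conjugation by some $h\in\mathrm{PGL}(2,\R)$. As $h$ preserves the cyclic order of at least four fixed points, it lies in $\PSL(2,\R)$.
\end{proof}

Two elements are \emph{abreast behind} a geodesic $\beta$ if their axes are distinct, lie strictly on the same side of $\beta$, and neither separates the other from $\beta$. For example, if $\gamma$ has axis $\beta$ and the axis of $u$ is disjoint from $\beta$, then $u$ and $\gamma u\gamma^{-1}$ are abreast. Such a pair $u,u'$ forms a good triple with every $w$ whose axis lies on the other side of $\beta$. Therefore:
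\begin{equation}\label{attach}
\begin{gathered}
\text{if $u,u'$ lie in a rigid group $H$ and $\{w\}$ is rigid,}\\
\text{then measuring $uw$ and $u'w$ makes $H\cup\{w\}$ rigid.}
\end{gathered}
\end{equation}

\begin{lemma}\label{facing}
Let $U$ be a facing triple.
\begin{enumerate}
\item Every $w\neq1$ forms a good triple with some two elements of $U$.
\item If $U$ is rigid and $W$ is a rigid facing triple, then $U\cup W$ becomes rigid after measuring three suitable products $uw$ with $u\in U$ and $w\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
The axes of $U$ bound three disjoint closed half-planes. If the axis of $w$ crosses one of these axes, take that one and any other. If it lies in one of the half-planes, take the other two. Otherwise take two axes on the same side of it. This proves (1).

By (1), at least six of the nine pairs $(u,w)\in U\times W$ extend to a good triple $(u,u',w)$ with $u'\in U$. Likewise at least six extend to a good triple $(u,w,w')$ with $w'\in W$. Choose a pair with both properties and measure $uw$, $u'w$ and $uw'$. Then apply parts (4), (5) and (2) of Lemma \ref{rules}.
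\end{proof}

\section{Length coordinates with optimal bound}\label{optimal}

\begin{lemma}\label{sector}
If the injectivity radius of $S$ at the image of $o\in\Hyp$ is at least $c$, there is a facing triple whose elements satisfy $|u|_o\leq 2\log g+O_c(1)$.
\end{lemma}
\begin{proof}
Fix a large universal $T$. At most $M=M(c)$ elements of $G$ have $|a|_o\leq T$. Fix a direction at $o$, and let $\Sigma$ be the set of points within angle $1/10$ of it whose distance from $o$ lies in $[r,r+1]$. For some $r=\log g+O_c(1)$ we have $\area(\Sigma)>M\area(S)$. Then some orbit has more than $M$ points in $\Sigma$, so there are $y,ay\in\Sigma$ with $|a|_o>T$.

Since $d(ay,ao)\leq r+1$, we have $|a|_o\leq 2r+2$. By \eqref{cosine}, the points $ay$ and $ao$ subtend an angle $O(e^{-T/2})$ at $o$. The same holds for $y$ and $a^{-1}o$. The attracting fixed point of $a^{\pm1}$ lies in the closure of the half-plane of points nearer to $a^{\pm1}o$ than to $o$, which also subtends an angle $O(e^{-T/2})$. So both fixed points of $a$ are within angle $1/2$ of the chosen direction. Apply this to three equally spaced directions.
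\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Constants in this proof may depend on $\varepsilon$. Cut $S$ along the $\kappa$ geodesics shorter than $\varepsilon$, which are disjoint. Let $Y$ be a block and $n=|\chi(Y)|$. Obtain $Y_0$ from $Y$ by removing the standard half-collars of its boundary, with their widths reduced by $1$. By the Collar Lemma, the injectivity radius of $S$ on $Y_0$ and the areas of unit balls of $Y_0$ are bounded below.

Let $V$ be a maximal $D$-separated set in the path metric of $Y_0$. If $\#V\geq2$, the balls of radius $D/2$ about $V$ are disjoint and have area at least a constant times $D$. So we can fix $D=D(\varepsilon)$ such that either $\#V=1$ or $11\#V\leq\varepsilon n/2$.

Triangulate $Y_0$ finely and contract a shortest-path forest rooted at $V$. Then delete the edges dual to a spanning tree of the dual graph, counting the outside as one face if $\partial Y\neq\emptyset$. What remains is a spine of $Y$, or of $Y$ minus a disc if $Y=S$. It has vertex set $V$, and it has $\#V+n$ edges, or one more if $Y=S$. Each edge is represented by a path of length $O(1)$.

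Suppose $\#V\geq2$. At each vertex take a triple from Lemma \ref{sector} and make it rigid with six measurements. For each edge make the three measurements of Lemma \ref{facing}(2) for the triples at the two ends of a lift. Then the union of the triples along a connected lift of the spine is rigid. It is invariant under conjugation by $\pi_1(Y)$, so $\pi_1(Y)$ is rigid. We have used at most $3n+9\#V+3\leq(3+\varepsilon/2)n$ curves, of length at most $4\log g+O(1)$.

Suppose $\#V=1$. Two edges $a,b$ form a spine of an essential pair of pants or one-holed torus. Measure $a,b,ab$. Three distinct conjugates of a boundary word give a facing triple of bounded word length in $\langle a,b\rangle$. For every further edge $w$ measure $w,uw,u'w$, with $u,u'$ given by Lemma \ref{facing}(1). This makes $\pi_1(Y)$ rigid with $3n$ curves of length $O(1)$, or $3n+3$ if $Y=S$.

Finally, let $\gamma$ be one of the $\kappa$ geodesics and let $p$ lie on its axis. Lemma \ref{anchor} gives elements $u$ and $w$ of the two adjacent stabilizers $H$ and $H'$, with $|u|_p,|w|_p\leq2\log(g/s)+O(1)$. Measure $uw$ and $\gamma u\gamma^{-1}w$. By \eqref{attach}, the set $H\cup\{w\}$ is rigid. It shares $\gamma$ and $w$ with $H'$, so $H\cup H'$ is rigid. Hence $X=X'$. The numbers $n$ add up to $2g-2$, which gives the stated count.
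\end{proof}

We record for Section \ref{applications} that when $\kappa=0$,
\begin{equation}\label{form}
\begin{gathered}
\text{each measured element has the form $a$ or $ab$,}\\
\text{with }\ell(a),\ell(b)\leq2\log g+O_\varepsilon(1).
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{lower}]
For $h\geq1$ put $b=s/(6h-3)$. The right-angled hexagon with three alternate sides of length $b$ has its other sides of length $a$, where $\sinh(a/2)\sinh(b/2)=1/2$. Thus $a\geq2\log(1/b)$. Glue $4h-2$ copies along their $a$-sides, following a one-vertex triangulation of the closed surface of genus $h$. The result $Y_h$ has genus $h$ and one boundary geodesic, of length $2s$.

In each hexagon the open $a/2$-neighbourhoods of the three $b$-sides are disjoint, and together they form a collar of $\partial Y_h$. So every geodesic arc from $\partial Y_h$ to itself has length at least $a$.

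A closed geodesic in the interior of $Y_h$ cannot turn the same way in every hexagon, since it would then be homotopic to a power of the boundary. So it makes opposite turns in two consecutive hexagons. Let $n_1,n_2,n_3$ be the outward unit normals of the $a$-sides of the first one, with $n_3$ normal to the common side. Then $\langle n_i,n_j\rangle=-\cosh b$ for $i\neq j$. Up to symmetry, the geodesic joins the lines with normals $n_2$ and $n_1+2\cosh(b)\,n_3$. Their distance is $\arccosh(\cosh b+2\cosh^2b)>1$.

Glue $Y_{\lfloor g/2\rfloor}$ to $Y_{\lceil g/2\rceil}$ along a geodesic $\gamma$ to obtain $S$. For both values of $h$ we have $6h-3\geq g$. A closed geodesic crossing $\gamma$ contains an arc in each half, so its length is at least $4\log(g/s)$. It follows that the systole of $S$ is $2s$. A family which parametrizes $\Tg$ must contain a curve crossing $\gamma$, since otherwise twisting along $\gamma$ would preserve all its lengths.
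\end{proof}

\section{Length coordinates with the minimal number of curves}\label{minimal}

In this section we prove Theorem \ref{main}. Put
\[R=\log(400g),\qquad k=5\log R+\log(1/s)+C_0,\qquad K=C_1k.\]
The universal constant $C_1\geq20$ is chosen in Lemma \ref{torus}, and then $C_0$ is taken sufficiently large. Implied constants are universal, and those in $O(1)$ and $O(k)$ do not depend on $C_0$ or $C_1$. We need to find $6g-5$ curves of length at most $4R+O(K)$.

\subsection{Crossing loops in untangled blocks}

A block $Y$, possibly $S$ itself, is \emph{untangled} if any two elements of $\pi_1(Y)$ which move a common point by at most $K$ commute. This is a version of the tangle-free condition of Monk and Thomas \cite{MT22}. Fix such a block.

A \emph{short axis} is the axis of an element of $\pi_1(Y)$ of length at most $2k$. Distinct short axes are at distance at least $K-2k$. A point is \emph{thin} if a non-trivial element of $\pi_1(Y)$ moves it by at most $2k$. By \eqref{displacement}, thin points lie within $2k$ of a short axis.

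A point of $Y$ is \emph{deep} if it is at distance at least $7k$ from $\partial Y$. It is a \emph{centre} if it is at distance at least $2k$ from $\partial Y$ and its lifts are at distance at least $5k$ from all short axes. Every deep point is within $5k$ of a centre: move away from the nearest short axis. The open ball of radius $k$ about a centre is embedded.

Let $x$ be an interior point of $Y$ with lift $o\in\wt Y$, and let $\mathcal D$ be the Dirichlet domain of $\pi_1(Y)$ at $o$. Give the circle of directions at $o$ total measure $1$. For a direction $\theta$, let $z(\theta)$ be the first point of its ray on $\partial\mathcal D\cup\partial\wt Y$, and put $r(\theta)=d(o,z(\theta))$. Comparing areas gives $\int(\cosh r-1)\leq2(g-1)$, so
\begin{equation}\label{tail}
\text{the directions with $r(\theta)>R$ have measure at most }1/100.
\end{equation}

Call $\theta$ \emph{returning} if $z(\theta)$ is interior to $\wt Y$ and to a side of $\mathcal D$. That side lies on the bisector of $o$ and $ao$ for some $a=a(\theta)$, and $a^{-1}z(\theta)=z(\theta^*)$ for another returning direction $\theta^*$. Reflection in the bisector followed by $a^{-1}$ fixes $o$. Hence the involution $\theta\mapsto\theta^*$ preserves $r$ and the measure. The segments in the directions $\theta$ and $\theta^*$ project to a simple loop at $x$ of length $2r(\theta)$. Loops of different pairs meet only at $x$, and they cross there exactly when the pairs are linked in the circle.

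A \emph{rose} is a union of two simple loops, its \emph{petals}, which meet only at their base point and cross there.

\begin{lemma}\label{linked}
Let $x$ be within $k$ of a centre. Every $*$-invariant set of returning directions at $x$ with $r\leq R$ and measure at least $1/4$ contains two linked pairs.
\end{lemma}
\begin{proof}
All short axes are at distance at least $4k$ from $o$, and their points nearest to $o$ are at mutual distance at least $8k$. By \eqref{cosine}, there are $O(e^{j-4k})$ of them with distance in $[j,j+1]$. The $2k$-neighbourhood of each subtends an angle $O(e^{2k-j})$. So the directions with $r(\theta)\leq R$ and $z(\theta)$ thin have measure $O((R+k)e^{-2k})$, which is less than $1/8$. Discard them.

For some integer $t$, the remaining directions with $r\in[t,t+1]$ have measure at least $1/(8R+8)$. Each side of $\mathcal D$ accounts for measure $O(e^{-t})$ of these. So we can select $N\geq ce^t/R$ pairs $\{\theta,\theta^*\}$ for which the sets $\{a(\theta)^{\pm1}\}$ are distinct, where $c>0$ is universal.

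Suppose no two are linked. The $N$ chords cut the disc into $N+1$ faces. The dual graph is a tree, so at least half of the faces are bounded by at most two chords. One of these faces meets the circle in arcs of total angle $O(Re^{-t})$. By \eqref{cosine}, the points $z(\cdot)$ at the two ends of such an arc are within $2\log R+O(1)$ of each other.

If the face has one chord $\{\theta,\theta^*\}$, then $a(\theta)^{-1}$ moves $z(\theta)$ by at most $2\log R+O(1)$. If it has two, with arcs from $\theta$ to $\phi$ and from $\theta^*$ to $\phi^*$, then $a(\phi)a(\theta)^{-1}\neq1$ moves $z(\theta)$ by at most $4\log R+O(1)$. In both cases $z(\theta)$ is thin, a contradiction.
\end{proof}

\subsection{Decomposing the surface}

A \emph{piece} is an embedded pair of pants or one-holed torus with geodesic boundary. Every point of a piece is within $O(k)$ of its boundary, because the area is $2\pi$ and the thin part consists of at most three collars of width $O(k)$. A piece is \emph{small} if its total boundary length is at most $4K$. It then has diameter $O(K)$.

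A block which is not untangled contains a small piece. Indeed, it contains a connected graph of length at most $2K$ carrying two non-commuting elements, and hence such a graph of rank two. This graph is $\pi_1$-injective, and we straighten its regular neighbourhood. If two boundary curves become equal, we glue them and obtain a one-holed torus.

Choose a maximal family of small pieces with disjoint interiors.

\smallskip\noindent\emph{Case A: the family is not empty.} The blocks are these pieces and the components of their complement. We call the latter \emph{large}. They are untangled by maximality. Every cutting curve has length at most $4K$ and lies between two different blocks, at least one of which is small. Let $P$ be any of the small blocks.

\smallskip\noindent\emph{Case B: the family is empty.} Then $S$ is untangled. The blocks are the piece $P$ of the next lemma and its complement, which we call large.

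\begin{lemma}\label{torus}
If $S$ is untangled, it contains a one-holed torus $P$ with geodesic boundary of length at most $8R$, such that every point of the complementary block is within $O(k)$ of a deep point of that block.
\end{lemma}
\begin{proof}
Consider the finite connected piecewise geodesic graphs in $S$ which carry two cycles with odd intersection number. By \eqref{tail} and Lemma \ref{linked}, some such graph has length at most $4R$. Choose one, $\Theta$, whose length is at most $4R$ and within $1$ of the infimum. Passing to a subgraph, we may assume that it has rank two and no leaves. Its regular neighbourhood straightens to a one-holed torus $P$. The nearest point projection to $\wt P$ does not increase length. After applying it and passing to a subgraph again, $\Theta$ is a spine of $P$. Let $\wt\Theta\subset\wt P$ be its lift.

Every point of $\wt P$ is within $O(k)$ of $\wt\Theta$. Indeed, a ball of radius $r$ centred in $\wt P$ and missing $\wt\Theta$ meets at most one boundary line. Half of it lies in $\wt P$ and projects to $P$ with multiplicity $O(1+r/s)$, while $\area(P)=2\pi$.

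We claim that the path metric of $\Theta$ satisfies
\begin{equation}\label{taut}
d_\Theta(x,y)\leq5d_S(x,y)+5.
\end{equation}
Subdivide $\Theta$ at $x$ and $y$, so that it has at most five topological edges. Attach an abstract edge $c$ mapping to a shortest path from $x$ to $y$. The mod $2$ intersection form on the three-dimensional cycle space has a non-zero radical element $z$, which must contain $c$. If we delete any other edge $e$ of $z$, the form on the remaining graph is non-degenerate. The image of that graph competes with $\Theta$, so $\ell(e)\leq\ell(c)+1$. These edges $e$ contain a path from $x$ to $y$, which proves \eqref{taut}.

Let $I=[q_0,q_1]$ be a segment of length $C_2k$ in $\partial\wt P$. Here $C_2$ is a large universal constant, and $C_1$ is large compared with it. Suppose that each $q\in I$ is within $14k$ of another lift of $P$. Then $q$ is within $O(k)$ of both $\wt\Theta$ and another lift of $\Theta$. Lifting the path given by \eqref{taut}, we find $a_q\notin\pi_1(P)$ with $|a_q|_q=O(k)$. All the $a_q$ move $q_0$ by at most $K$, so they lie in one maximal cyclic group $\langle\gamma\rangle$. We have $\gamma\notin\pi_1(P)$ and $\ell(\gamma)=O(k)$.

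By \eqref{displacement}, the segment $I$ lies within $O(k)$ of the axis of $\gamma$. So the images of $q_0$ and $q_1$ in $S$ are at distance $O(k)$. By \eqref{taut} again, $d(hq_0,q_1)=O(k)$ for some $h\in\pi_1(P)$, with a constant independent of $C_2$. Thus $h\neq1$ and $|h|_{q_0}\leq K$, whence $h\in\langle\gamma\rangle$. But then the axis of $\gamma$ lies in $\wt P$, so $\gamma\in\pi_1(P)$, a contradiction.

So some $q\in I$ is more than $14k$ from all other lifts of $P$. The point at distance $7k$ along the outward normal at $q$ is deep. As $I$ was arbitrary, the lemma follows.
\end{proof}

In both cases, order the blocks so that $P$ is last and every other block $Y$ is adjacent to a later one. Choose a boundary curve $E$ of $Y$ shared with a later block, and call it the \emph{exit} of $Y$. Any other boundary curve of $Y$ is \emph{old} if it is shared with an earlier block, and \emph{new} otherwise.

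\subsection{Disjoint roses}

\begin{proposition}\label{roses}
The interior of each block $Y\neq P$ contains a possibly empty family of disjoint roses, with petals of length at most $2R+O(K)$, such that the following holds. From every other interior point of $Y$ there is a path, meeting the roses and $\partial Y$ only at its end, which either
\begin{enumerate}
\item ends on a rose and has length $O(K)$, or
\item ends on $\partial Y\setminus E$ and has length at most $R+O(K)$, or $O(K)$ if $Y$ is small.
\end{enumerate}
In Case B, each petal consists of two geodesic segments at distance at least $1$ from $E$.
\end{proposition}
\begin{proof}
A small pair of pants needs no roses. Suppose that, in Case A, we have $\partial Y=E$ and $Y$ is small or has no deep point. Then $Y$ has diameter $O(K)$ and positive genus. The loops of the returning directions at any interior point have length $O(K)$ and generate $\pi_1(Y)$. So two of them cross, and this single rose suffices.

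In all other cases $Y$ is large, and each of its points is within $O(K)$ of a centre or of $\partial Y\setminus E$. In Case A this holds because the $7k$-neighbourhood of $E$ has diameter $O(K)$. In Case B it follows from Lemma \ref{torus}.

Take a maximal $2k$-separated set of centres, and let $B_1,\ldots,B_N$ be the disjoint balls of radius $k$ about them. They have a common area $\alpha\geq e^k$, and $N\leq g$. From some point of each $B_n$ we shall draw either a rose with petals of length at most $2R$, or a segment of length at most $R$ ending on $\partial Y\setminus E$. It is enough to make these $N$ objects disjoint. Indeed, from any point we then walk a distance $O(K)$ towards a base point or $\partial Y\setminus E$, stopping if we meet a rose. If we reach the base point of a segment, we follow that segment.

The \emph{ray} of a unit vector is the geodesic segment of length $R$ which it defines in $S$. Let $\varphi_j(v)$ be the proportion of unit vectors over $B_j$ whose rays meet the ray of $v$. By the Crofton formula, the vectors whose rays meet a given curve of length $l$ have measure at most $Rl$, for area times normalized angle. Hence
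\[\sum_j\varphi_j(v)\leq\eta:=R^2/\alpha.\]
Let $m_{ij}$ be the mean of $\varphi_j/\eta$ over the unit vectors of $B_i$. Then $m_{ij}=m_{ji}$, so $\sum_im_{ij}\leq1$.

At step $n$ we choose at most four vectors over $B_n$, using the method of pessimistic estimators \cite{Rag88}. Let $\Phi_j^{(n)}$ be the sum of $\varphi_j$ over the vectors chosen in the first $n$ steps. We shall keep
\[\Psi_n=\sum_j\exp\Big(\frac{\Phi_j^{(n)}}{4\eta}+200\sum_{i>n}m_{ij}\Big)\]
non-increasing. Since $\Psi_0\leq ge^{200}$, this guarantees
\begin{equation}\label{load}
\Phi_j^{(n)}\leq4\eta(200+\log g)\leq1/100.
\end{equation}

Suppose $n-1$ steps are done. Put
\[w_j=\exp\Big(\frac{\Phi_j^{(n-1)}}{4\eta}+200\sum_{i>n}m_{ij}\Big).\]
Reject a unit vector $v$ over $B_n$ if any of the following holds:
\begin{enumerate}
\item[(a)] $\sum_jw_j\varphi_j(v)/\eta>100\sum_jw_jm_{nj}$;
\item[(b)] its ray meets a ray chosen earlier;
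\item[(c)] its ray comes within distance $1$ of $E$;
\item[(d)] $r(v)>R$.
\end{enumerate}
Each condition rejects a proportion at most $1/100$. For (a) this is Markov's inequality, for (b) it is \eqref{load}, and for (d) it is \eqref{tail}. For (c), the ray must cross the boundary of the $1$-neighbourhood of $E$. The Crofton formula gives the bound $4R\ell(E)/\alpha$, and $\ell(E)\leq\max\{4K,8R\}$.

So at some $x\in B_n$ the rejected directions have measure at most $4/100$. If an accepted direction has $z(\theta)\in\partial\wt Y$, we choose it and draw its segment. Otherwise the returning directions with both $\theta$ and $\theta^*$ accepted have measure at least $92/100$. Lemma \ref{linked} then gives four accepted directions which form a rose. In either case, (a) and the inequality $e^t\leq1+2t$ on $[0,1]$ give
\[\Psi_n\leq\sum_jw_j(1+200m_{nj})\leq\Psi_{n-1}.\]
Disjointness follows from (b), and the last assertion from (c).
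\end{proof}

\subsection{Determining a block}

\begin{proposition}\label{block}
Let $Y\neq P$ be a block, and suppose that the groups of the earlier blocks are rigid. After measuring at most $3|\chi(Y)|$ curves of length at most $4R+O(K)$, the union of $\pi_1(Y)$ with the stabilizers of the adjacent lifts of earlier blocks is rigid.

Moreover, in Case B, for each point $p$ of a boundary line $\beta$ of $\wt Y$ there are $u,u'\in\pi_1(Y)$ abreast behind $\beta$ with $|u|_p,|u'|_p\leq2R+O(K)$.
\end{proposition}
\begin{proof}
Measure each new curve, and measure $a,b,ab$ for each rose with petals $a,b$. Cut $Y$ along the roses. The result $Y^\circ$ is connected and $\pi_1$-injective. If there are $f$ roses, then $|\chi(Y^\circ)|=|\chi(Y)|-f$. Let $\Omega$ be a lift of $Y^\circ$ in $\wt Y$.

\smallskip\noindent\emph{Step 1: labels.} Divide $\partial Y^\circ$ into \emph{sides}. The \emph{closed} sides are $E$ and the new curves. The \emph{open} sides are the old curves, each cut at one point, and the four copies of petals around each rose. Let $m$ be the number of open sides. We label the sides of $\Omega$, other than the lifts of $E$, equivariantly by elements of $G$.
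\begin{itemize}
\item A side on a lift of a petal or of a new curve is labelled by a generator of the stabilizer of that lift.
\item Consider a lift of an old curve, with stabilizer $\langle\gamma\rangle$. Apply Lemma \ref{anchor} to the earlier block behind it, at a point of one side, to get $u$. Label that side $u$, and its translates $\gamma^ju\gamma^{-j}$.
\end{itemize}
Every label has the same length on $X$ and $X'$. Give the weight $\omega=R$ to the petal sides and to the old sides of a small block, and $\omega=0$ to the other labelled sides. Since the neighbours of a large block in Case A are small, a label moves the points of its side by at most $2\omega+O(K)$.

Distinct sides have labels with distinct axes. Indeed, the petals and boundary curves are simple and pairwise non-homotopic. Also $\Omega$ meets a lifted petal in at most one side, since lifts of the other petal cross it at each lift of the base point. From now on we identify sides with their labels. We claim that
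\begin{equation}\label{three}
\text{three distinct labels which are pairwise rigid form a rigid set.}
\end{equation}
If all three come from one old line, they lie in a rigid group. If exactly two do, these two are abreast and the triple is good. Otherwise consider the three lifted curves which contain the sides. Two of them meet only if they are lifts of different petals of one rose, and then they cross exactly once. So the three do not cross pairwise. If they are disjoint, none separates the other two, because $\Omega$ touches all three and lies on one side of each. These properties pass to the axes, and persist when an old line is replaced by an axis behind it. So the triple is good, which proves \eqref{three}.

\smallskip\noindent\emph{Step 2: a triangulation.} Choose a simplicial triangulation of $Y^\circ$ by triangles of diameter at most $1$, with each side made of several edges, such that:
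\begin{itemize}
\item no edge outside $E$ joins two vertices of $E$;
\item every interior vertex is joined to a labelled side by an edge path, interior except at its end, with $\text{length}+\omega\leq R+O(K)$.
\end{itemize}
To obtain it, start with a fine geodesic triangulation, add the paths of Proposition \ref{roses} from its interior vertices, and subdivide.

Colour the vertices of $\Omega$ equivariantly by the sides of $\Omega$. A boundary vertex receives a side containing it. Interior vertices are coloured by following a shortest-path forest for $\text{length}+\omega$, among paths as above. Each colour class is connected, and the class of a lift of $E$ consists only of its own vertices. A vertex $p$ whose colour is a label $u$ satisfies
\begin{equation}\label{colour}
|u|_p\leq2R+O(K).
\end{equation}

Separate the colours by drawing an arc in each triangle with two colours and a tripod in each triangle with three. The resulting graph in $\Omega$ has no cycle, because every colour class reaches $\partial\Omega$. So its complementary regions are simply connected. There is one for each side, with the same stabilizer as that side. Their images in $Y^\circ$ are therefore half-discs along the open sides and annuli along the closed ones. Hence the image of the graph is a spine of $Y^\circ$. It is trivalent, apart from $m$ legs ending on the boundary.

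Let $\mathcal K$ be the dual triangulation, in which loops and multiple edges are allowed. Its vertices are the sides, its triangles correspond to the tripods, and its $m$ boundary edges correspond to the legs. No edge joins $E$ to itself. If $\mathcal K$ has $t$ triangles and $e$ interior edges, then $t-e=\chi(Y^\circ)$ and $3t=2e+m$. Thus
\begin{equation}\label{edges}
e=3|\chi(Y^\circ)|+m.
\end{equation}

We assign a pair of labels, up to conjugation, to each interior edge. An edge not incident to $E$ receives the two ends of a lift. For a lift $\wt E$ of $E$, let $u_j$, $j\in\mathbb Z$, be its neighbours in order. They are distinct, as the lifted spine is a tree. The edge $\wt Eu_j$ receives the pair $\{u_{j-1},u_{j+1}\}$.

The product of each pair has length at most $4R+O(K)$. For edges not incident to $E$, this is \eqref{colour} at a tripod. For the others, let $\tau_j$ be the tripod of the triangle $\wt Eu_ju_{j+1}$. It lies within $1$ of $\wt E$, and it suffices to show that $d(\tau_{j-1},\tau_j)=O(K)$. In Case A this follows from $\ell(E)\leq4K$. In Case B all labelled sides have weight $R$. So the interval of $\wt E$ between the two tripods stays within $O(K)$ of the side $u_j$. That side consists of two segments, each projecting to an interval of $\wt E$ of length $O(1)$. Hence the interval has length $O(K)$. This also proves the last assertion of the proposition, since $u_j$ and $u_{j+1}$ are abreast behind $\wt E$ by the argument of Step 1.

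\smallskip\noindent\emph{Step 3: omitting one edge for each vertex.} Order the triangles of $\mathcal K$ so that those incident to $E$ come first, and each of the others shares an edge with an earlier one. Let $v\neq E$ be a vertex. If $v$ is adjacent to $E$, \emph{omit} one edge from $v$ to $E$. Otherwise let $\Delta_v$ be the first triangle containing $v$. An edge which it shares with an earlier triangle does not contain $v$. So $v$ occurs in $\Delta_v$ exactly once, opposite that edge, and we omit that edge.

Different vertices omit different interior edges. Measure the product of the pair of every interior edge which is not omitted. If there are $p$ new curves, then by \eqref{edges} the total number of measurements is
\[p+3f+\big(3|\chi(Y^\circ)|+m\big)-(m+p)=3|\chi(Y)|.\]

\smallskip\noindent\emph{Step 4: recovering the omitted edges.} The pairs of the measured edges are rigid. So are the two ends of any boundary edge, since they lie in the group of a rose or of an earlier block. We use the following consequence of Lemma \ref{rules}(2).
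\begin{quote}
$(\ast)$ Let $n_0,\ldots,n_q$ be labels different from a label $v$. Suppose that $\{n_0,v,n_q\}$ and all the pairs $\{v,n_j\}$ are rigid, and that all the sets $\{v,n_j,n_{j+1}\}$ except possibly one are rigid. Then $\{v,n_0,\ldots,n_q\}$ is rigid.
\end{quote}
We apply it to the labelled neighbours of $v$, listed in order. If $v$ is open, then $n_0$ and $n_q$ are the adjacent sides along $\partial\Omega$, so $\{n_0,v,n_q\}$ lies in the group of a rose or of an earlier block. If $v$ is closed, we list one full period, so that $n_q=v^{\pm1}n_0v^{\mp1}$. Then $\{n_0,v,n_q\}$ is rigid as soon as $\{v,n_0\}$ is.

First treat the vertices $v$ not adjacent to $E$, in decreasing order of $\Delta_v$. The edge omitted by any such vertex $v'$ lies only in $\Delta_{v'}$ and in an earlier triangle. So by induction all edges of the triangles after $\Delta_v$ are rigid, as are the two edges of $\Delta_v$ at $v$. By \eqref{three}, the triangles after $\Delta_v$ are rigid. They contain all the corners at $v$ but one. By $(\ast)$, the edge omitted by $v$ is rigid. At the end, every edge not incident to $E$ is rigid.

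Now let $v$ be adjacent to $E$. Two consecutive labelled neighbours of $v$ either span a triangle with $v$, or form the pair of an edge from $v$ to $E$. Only one such edge was omitted. By \eqref{three} and $(\ast)$, its pair is rigid too.

Thus all the triples $\{u_{j-1},u_j,u_{j+1}\}$ are rigid, and so is the set of all neighbours of each $\wt E$. These sets and the triangles not incident to $E$ are chained together along edges. Hence the set of all labels is rigid. By Lemma \ref{rules}(3) we can add $\pi_1(Y^\circ)$ to it. By Lemma \ref{rules}(2) we can add the stabilizers of the lifted roses and earlier blocks adjacent to $\Omega$, as each contains two labels. The group generated contains $\pi_1(Y)$, and the proposition follows.
\end{proof}

\subsection{The last piece}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{block} to the blocks other than $P$, in order. This uses at most $3(2g-3)=6g-9$ curves. By Lemma \ref{rules}(6), it remains to make $\pi_1(P)$ rigid together with the stabilizers of its neighbours, using four more curves.

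We choose boundary lines $\beta_1,\beta_2,\beta_3$ of $\wt P$ within $O(K)$ of a common point $o$. If $P$ is a pair of pants, it is small. We take the three lines along one of its right-angled hexagons, with boundary elements satisfying $\gamma_1\gamma_2\gamma_3=1$.

If $P$ is a one-holed torus, let $o$ be a lift of a vertex of the cut locus of $\partial P$. Two consecutive edges at this vertex are dual to two arcs which cut $P$ into an octagon. A lift of the octagon meets boundary lines $\beta_1,\beta_2,\beta_4,\beta_3$, in cyclic order, of which $\beta_1,\beta_2,\beta_3$ are within $O(k)$ of $o$. Its side pairings $x,y$ generate $\pi_1(P)$ and satisfy
\[x\beta_1=\beta_3,\qquad x\beta_2=\beta_4,\qquad y\beta_1=\beta_2,\qquad y\beta_3=\beta_4.\]

Let $H_i$ be the stabilizer of the lifted block behind $\beta_i$. It is rigid. Choose $u\in H_1$ with axis strictly behind $\beta_1$. For $i=2,3$ choose $w_i,w_i'\in H_i$ abreast behind $\beta_i$. All five elements can be taken to move $o$ by at most $2R+O(K)$, by Lemma \ref{anchor} in Case A and by Proposition \ref{block} in Case B. Measure
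\[uw_2,\qquad uw_2',\qquad uw_3,\qquad uw_3'.\]
Their lengths are at most $4R+O(K)$. By \eqref{attach}, the sets $H_2\cup\{u\}$ and $H_3\cup\{u\}$ are rigid.

Suppose $P$ is a pair of pants. Since $\gamma_i\in H_i$, the pair $\{\gamma_2,\gamma_3\}$ is rigid by Lemma \ref{rules}(4). So the facing triple $\{u,\gamma_2,\gamma_3\}$ is rigid, and hence so is $H_2\cup H_3\cup\{u\}$. The group which this set generates contains $\pi_1(P)$. It shares $u$ and $\gamma_1$ with $H_1$, so we can add $H_1$.

Suppose $P$ is a one-holed torus. Put $u_2=yuy^{-1}\in H_2$ and $u_3=xux^{-1}\in H_3$. Conjugating $H_2\cup\{u\}$ by $x$ and $H_3\cup\{u\}$ by $y$ shows that $H_4\cup\{u_3\}$ and $H_4\cup\{u_2\}$ are rigid. So $H_4\cup\{u_2,u_3\}$ is rigid. The facing triple $\{u,u_2,u_3\}$ is now pairwise rigid, hence rigid. It shares two elements with each of $H_2\cup\{u\}$, $H_3\cup\{u\}$ and $H_4\cup\{u_2,u_3\}$. Thus $H_2\cup H_3\cup H_4$ is rigid, and by Lemma \ref{rules}(3) we can add $x$ and $y$.

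In both cases $X=X'$. We have measured at most $6g-5$ curves, each of length at most
\[4R+O(K)=4\log g+O\big(\log\log(4g)+\log(1/s)\big).\qedhere\]
\end{proof}

\section{Applications}\label{applications}

\subsection{Distance between arithmetic surfaces}

Let $G$ be arithmetic, with invariant trace field $F$ of degree $d$. By \cite{Tak75}, the traces of the group $G^{(2)}$ generated by squares are algebraic integers of $F$, and the other embeddings of $F$ send them into $[-2,2]$. Taking norms, as in \cite{LS94}, we see that a non-zero integer of $F$ whose other conjugates have modulus at most $16$ has modulus at least $16^{1-d}$. We also use Wolpert's inequality \cite[Theorem 6.4.3]{Bus}: between points of $\Tg$ at distance $\delta$, lengths change by a factor of at most $e^{2\delta}$.

\begin{proof}[Proof of Theorem \ref{distance}]
Constants in this proof depend only on $d$. The norm bound, applied to $\tr(a^2)-2$, shows that $S$ has injectivity radius at least some $s=s(d)\leq\frac12$. Take the family of Theorem \ref{sharp} with $\varepsilon=2s$. It has the form \eqref{form}.

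Suppose that $d_T(S,S')<A/(g^2\log g)$, and mark $S'$ so as to realize the distance. Then every length which is at most $4\log g+O(1)$ on $S$ changes by $O(A/g^2)$. Write $t$ and $t'$ for traces on $S$ and $S'$, with matching signs.

If $\ell(a)\leq2\log g+O(1)$, then
\[|t(a)^2-t'(a)^2|=2\,|\cosh L_a(S)-\cosh L_a(S')|=O(A).\]
For small $A$, the norm bound gives $t(a)=t'(a)$.

Now let $ab$ be a product of two such elements. The commutator $[a,b]$ lies in $G^{(2)}$, and
\[t([a,b])=t(a)^2+t(b)^2+t(ab)^2-t(a)t(b)t(ab)-2.\]
Hence $t(a)t(b)t(ab)\in F$. In the same way $t(a)t(b)t'(ab)\in F$, because $t=t'$ on $a$ and $b$. Therefore $t(ab)t'(ab)\in F$. Its other conjugates lie in $[-4,4]$, as we see by squaring it. So
\[\xi=(t(ab)-t'(ab))^2\]
is an integer of $F$ whose other conjugates have modulus at most $16$. On the other hand,
\[|t(ab)-t'(ab)|=O\big(e^{\ell(ab)/2}A/g^2\big)=O(A).\]
For small $A$ this forces $\xi=0$. All curves of the family thus have the same length on $S$ and $S'$. Hence $S=S'$, a contradiction.
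\end{proof}

\end{document}
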